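\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BBd}{\mathbb{B}^d}
\newcommand{\SSd}{\mathbb{S}^{d-1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\dint}{\textup{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\kap}{cap}

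\begin{document}

\title{\bfseries A short proof of concentration and moderate\\ deviations for Poisson polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grote and Th\"ale proved concentration inequalities, bounds on the relative error in the central limit theorem and moderate deviation principles for the face numbers and intrinsic volumes of the convex hull of a Poisson point process in the unit ball, and for the associated empirical measures. A short proof of these results is given. The ball is lifted to a hemisphere, where caps are metric balls and localization follows from the triangle inequality. The $k$th cumulant is then estimated on a finite net of caps, each containing about $k$ points. The argument also removes the space dimension from the exponent of $k!$ in the cumulant bound.
\bigskip\\
{\bf Keywords}. Concentration inequalities, convex hulls, cumulants, moderate deviation principles, Poisson point processes, random polytopes.\\
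{\bf MSC}. Primary 60D05, 60F10; Secondary 52A22.
\end{abstract}

\section{Introduction}

The convex hull of many random points has been a test case for the methods of geometric probability since the work of R\'enyi and Sulanke \cite{RS}. Its typical fluctuations are well understood. Central limit theorems were proved, among others, by Reitzner \cite{Reitzner} and by B\'ar\'any and Reitzner \cite{BR}. For points in a ball, exact variance asymptotics are due to Schreiber and Yukich \cite{SY} and to Calka, Schreiber and Yukich \cite{CSY}.

Beyond the range of the central limit theorem, Vu \cite{Vu} obtained concentration inequalities for the volume and the vertex number. For Poisson points in the ball, Grote and Th\"ale \cite{GT} established concentration, relative error bounds and moderate deviation principles for all face numbers and intrinsic volumes. They later adapted their method to Gaussian polytopes \cite{GTGauss}, and Fenzl \cite{Fenzl} derived related estimates for stabilizing functionals of dependent point processes. Some tail bounds for random polytopes are also accessible by other means, see \cite{GST,Pafis}, but we know of no second proof of the theorems in \cite{GT}. In this paper we give a short one, which yields stronger statements.

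\medskip

Let $d\geq2$, let $\eta_\la$ be a Poisson point process of constant intensity $\la$ in the unit ball $\BBd$, and write $\Pi_\la$ for its convex hull. We first state the result for the vertex number $f_0(\Pi_\la)$. The standard Gaussian distribution function is denoted by $\Phi$.

\begin{theorem}\label{thm:Intro}
Put $X_\la:=(f_0(\Pi_\la)-\EE f_0(\Pi_\la))/\sqrt{\var f_0(\Pi_\la)}$ and $\Delta_\la:=\la^{\frac{d-1}{2(d+1)}}$. The following holds with constants $c,C\in(0,\infty)$ that depend only on $d$.
\begin{itemize}
\item[(i)] For $\la\geq1$ and $y\geq0$,
\[
\PP(|X_\la|\geq y)\leq2\exp\Big(-\frac14\min\Big\{\frac{y^2}{2^3},\,c\,(\Delta_\la y)^{1/3}\Big\}\Big).
\]
\item[(ii)] For $\la\geq C$ and $0\leq y\leq c\,\Delta_\la^{1/5}$,
\[
\Big|\log\frac{\PP(\pm X_\la\geq y)}{1-\Phi(y)}\Big|\leq C\,(1+y^3)\,\Delta_\la^{-1/5}.
\]
\item[(iii)] If $a_\la\to\infty$ and $a_\la\Delta_\la^{-1/5}\to0$, then $X_\la/a_\la$ satisfies a moderate deviation principle with speed $a_\la^2$ and rate function $y^2/2$.
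\end{itemize}
\end{theorem}

Theorems 1.1--1.3 of \cite{GT} have $d+4$ in place of $3$ and $2d+7$ in place of $5$. (Statement numbers and exponents quoted from \cite{GT} refer to the preprint of August 2015.) Section \ref{sec:Main} contains the corresponding improvement for all functionals and test functions treated there, including the moderate deviation principle on the level of measures.

\medskip

We now describe the proof. As in \cite{GT}, the theorems follow from an upper bound on cumulants. Two published results enter at this last stage, both there and here: the variance asymptotics of \cite{CSY}, and the general passage from cumulants to deviation probabilities in \cite{SS,DE}. The work lies in the cumulant bound. In \cite{GT} it rests on a parabolic rescaling and on localization and height estimates for a growth process, imported from \cite{CSY,SY}. These are combined with Mecke's formula and a semi-cluster decomposition of cumulant measures in a chain of ten lemmas. None of these tools is needed for our cumulant bound, which is proved from first principles in three short lemmas. Three observations make this possible.
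\begin{itemize}
\item[-] Lifting $\BBd$ to a hemisphere turns caps into metric balls. The face of $\Pi_\la$ with outer normal $u$ is then spanned by the points of $\eta_\la$ nearest to $u$, and the triangle inequality localizes all functionals at once.
\item[-] Grouping the points according to the nearest element of a net on the sphere turns the functional into a finite sum with a deterministic index set. There are then no heights to integrate over and no diagonal terms to separate.
\item[-] The net may depend on the order $k$ of the cumulant. If its caps contain about $k$ points, dependence over $m$ mesh widths occurs with probability at most $C^ke^{-ckm}$. Since $\sum_m(m^{d-1}e^{-cm})^k\leq C^k$, the dimension affects only the constants.
\end{itemize}

Several ingredients have precedents. The lifting is the classical map from the Klein model to the hemisphere model of hyperbolic space, and a flat analogue underlies the sectional Voronoi tessellations of \cite{GKT}. Lachi\`eze-Rey, Schulte and Yukich \cite{LSY} used another metric adapted to the boundary to prove normal approximation for convex hulls. Cells around a boundary net appear in Reitzner's dependency graph argument \cite{Reitzner}. Bounding joint cumulants by splitting them into almost independent groups is an old idea, see Malyshev \cite{Malyshev} and, for dependency graphs, Janson \cite{Janson}. We share it with \cite{BY,ERS,GT}, and we count spanning trees as in \cite{GT}. Finally, Pafis \cite{Pafis} estimates $p$th moments of random polytope functionals at the scale of caps with about $p$ points, using a summation of the same type as above.

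\medskip

Section \ref{sec:Background} introduces the functionals and the metric. The general theorems are stated in Section \ref{sec:Main} and proved in Section \ref{sec:Proofs}. We do not revisit the application to Poisson polyhedra in \cite[Section 4]{GT}.

\section{Framework and background}\label{sec:Background}

\subsection{Basic notions and notation}

\paragraph{Notation.}
We write $(\,\cdot\,,\,\cdot\,)$ and $\|\cdot\|$ for the Euclidean scalar product and norm, $V_j$ for the $j$th intrinsic volume, $\kappa_j$ for the volume of the $j$-dimensional unit ball and $\cH$ for the surface measure on $\SSd$. A \emph{configuration} is a finite set $\cX\subset\BBd$. Its cardinality is $|\cX|$ and its convex hull is $[\cX]$. For $\Sigma=\BBd$ or $\SSd$, let $\cC(\Sigma)$ be the space of continuous functions and $\cM(\Sigma)$ the space of finite signed measures on $\Sigma$. The latter carries the weak topology and the $\sigma$-field generated by the maps $\nu\mapsto\lan f,\nu\ran:=\int f\,\dint\nu$, $f\in\cC(\Sigma)$. The $L^p$-norm of a random variable is $\|\cdot\|_p$. The constants $c,C\in(0,\infty)$ depend only on $d$ and may change at each occurrence.

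\paragraph{Cumulants.}
The joint cumulant of random variables $Y_1,\ldots,Y_k\in L^k$ is
\begin{equation}\label{eq:Cum}
\cum(Y_1,\ldots,Y_k):=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{L\in\pi}\EE\prod_{i\in L}Y_i\,,
\end{equation}
where $\pi$ runs through the partitions of $\{1,\ldots,k\}$. It is multilinear, and it vanishes if the variables split into two non-empty groups that are independent of each other, see \cite{Janson}. The $k$th cumulant of $Y$ is $\cum_k(Y):=\cum(Y,\ldots,Y)$.

\paragraph{Moderate deviation principles.}
Random elements $X_\la$ of a topological space satisfy a large deviation principle with speed $s_\la\to\infty$ and rate function $I$ if $I$ has compact level sets and if, for each measurable set $B$, all limit points of $s_\la^{-1}\log\PP(X_\la\in B)$ lie between $-\inf_{{\rm int}(B)}I$ and $-\inf_{{\rm cl}(B)}I$. For the scalings considered here it is called a moderate deviation principle (MDP).

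\subsection{The key geometric functionals}

We use the functionals of \cite{CSY,GT}. A face of $[\cX]$ is its intersection with a supporting hyperplane, and a facet is a face of dimension $d-1$. Let $N(F)$ be the vertex of largest norm of a face $F$, with ties broken lexicographically. For $j\in\{0,\ldots,d-1\}$ the $j$-face functional is
\[
\xi_{f_j}(x,\cX):=|\{F:F\text{ is a $j$-dimensional face of }[\cX],\ N(F)=x\}|\,.
\]
Let $\cone(x,\cX)$ be the union of the sets $\{tp:p\in F,\,t>0\}$ over all facets $F$ with $N(F)=x$, and put $D(x,\cX):=(\BBd\setminus[\cX])\cap\cone(x,\cX)$. The functionals of \emph{volume type} are
\begin{align*}
\xi_{V_d}(x,\cX)&:=V_d(D(x,\cX))\,,\\
\xi_{V_j}(x,\cX)&:=\frac{\binom{d-1}{j-1}}{\kappa_{d-j}}\int_{D(x,\cX)}\|y\|^{j-d}\,\theta_j(y,\cX)\,\dint y\,,\qquad j\in\{1,\ldots,d-1\}\,,\\
\xi_{VF}(x,\cX)&:=V_d\big((\BBd\setminus{\rm VF}(\cX))\cap\cone(x,\cX)\big)\,.
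\end{align*}
Here $\theta_j(y,\cX)$ is the probability that $y$ lies outside the orthogonal projection $[\cX]|M$, where $M$ is a uniform random $j$-dimensional linear subspace containing $y$. The Voronoi flower ${\rm VF}(\cX)$ is the union of the closed balls with diameters $[0,x]$, $x\in\cX$. We write $\Xi$ for the set of all these functionals.

Summing $\xi_{f_j}(x,\cX)$ over $x\in\cX$ gives the number of $j$-faces. If the origin is interior to $[\cX]$, the other sums are $V_j(\BBd)-V_j([\cX])$ and $V_d(\BBd\setminus{\rm VF}(\cX))$, see \cite[Section 2]{CSY}.

The functionals of volume type can be treated together. For $y\in\BBd\setminus\{0\}$ consider the set of separating directions
\[
U(y,\cX):=\{u\in\SSd:(y,u)>(x,u)\text{ for all }x\in\cX\}\,.
\]
Then $y\notin[\cX]$ if and only if $U(y,\cX)\neq\emptyset$. Similarly, for $y\in M$, the condition $y\notin[\cX]|M$ means that $U(y,\cX)$ meets $M$, and $y\notin{\rm VF}(\cX)$ means that $y/\|y\|\in U(y,\cX)$. So each functional of volume type has the form
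\begin{equation}\label{eq:VolType}
\xi(x,\cX)=\int_{D(x,\cX)}g\big(y,U(y,\cX)\big)\,\dint y\qquad\text{with}\qquad0\leq g(y,\,\cdot\,)\leq C\|y\|^{1-d}\,.
\end{equation}
Almost every ray from the origin meets at most two facets, and a $j$-face is determined by $j+1$ affinely independent vertices. Hence, for every configuration,
\begin{equation}\label{eq:Crude}
\sum_{x\in\cX}\xi(x,\cX)\leq C\quad\text{if $\xi$ is of volume type},\qquad\sum_{x\in\cX}\xi_{f_j}(x,\cX)\leq|\cX|^{j+1}\,.
\end{equation}

\subsection{Caps as metric balls}

Lift $x\in\BBd$ to the unit vector $\hat x:=(x,\sqrt{1-\|x\|^2})\in\RR^{d+1}$ and define a metric on $\BBd$ by $\dd(x,y):=\|\hat x-\hat y\|$. On $\SSd$ it is the Euclidean metric, and
\[
\dd(x,u)^2=2-2(x,u)\,,\qquad x\in\BBd,\ u\in\SSd\,.
\]
Thus the metric ball $\kap(u,r):=\{x\in\BBd:\dd(x,u)\leq r\}$ around $u\in\SSd$ is the cap of height $r^2/2$ with apex $u$. It equals $\BBd$ if $r\geq2$. Comparison with a cylinder and a cone gives
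\begin{equation}\label{eq:CapVol}
V_d(\kap(u,r))\leq Cr^{d+1}\quad(r>0)\,,\qquad V_d(\kap(u,r))\geq cr^{d+1}\quad(0<r\leq2)\,.
\end{equation}
For $u\in\SSd$ put
\[
\rho_\cX(u):=\min_{x\in\cX}\dd(x,u)\,,\qquad K_\cX(u):=\kap(u,\rho_\cX(u))\,,
\]
with $\rho_\emptyset:=2$. The function $\rho_\cX$ is $1$-Lipschitz and at most $2$. For $\cX\neq\emptyset$, minimizing $\dd(x,u)$ is the same as maximizing $(x,u)$. Therefore $K_\cX(u)$ is the cap cut off by the supporting hyperplane of $[\cX]$ with outer normal $u$, the face in this hyperplane is $[\cX\cap K_\cX(u)]$, and
\begin{equation}\label{eq:U}
U(y,\cX)=\{u\in\SSd:\dd(y,u)<\rho_\cX(u)\}\,.
\end{equation}
Also, $\rho_\cX\leq1$ on $\SSd$ if and only if $\frac12\BBd\subset[\cX]$. Finally, $\rho_{\eta_\la}(u)>r$ requires that $r<2$ and that $\kap(u,r)$ contains no point of $\eta_\la$, so \eqref{eq:CapVol} yields
\begin{equation}\label{eq:Void}
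\PP(\rho_{\eta_\la}(u)>r)\leq\exp(-c\la r^{d+1})\,,\qquad r>0\,.
\end{equation}

\section{Main results for Poisson polytopes}\label{sec:Main}

For $\xi\in\Xi$ define
\[
(e[\xi],q[\xi]):=\begin{cases}(1,\,3)&:\ \xi\text{ is of volume type}\\(0,\,j+3)&:\ \xi=\xi_{f_j}\,.\end{cases}
\]
We study the empirical measure and its centred version
\[
\mu_\la^\xi:=\sum_{x\in\eta_\la}\xi(x,\eta_\la)\,\delta_x\,,\qquad\bar\mu_\la^\xi:=\mu_\la^\xi-\EE\mu_\la^\xi\,.
\]
Let $\sigma_\la^\xi[f]$ be the standard deviation of $\lan f,\la^{e[\xi]}\mu_\la^\xi\ran$, and recall that $\Delta_\la=\la^{\frac{d-1}{2(d+1)}}$. We use the same variance asymptotics as \cite{GT}: there is a constant $\sigma_\infty^\xi\in(0,\infty)$ with
\begin{equation}\label{eq:Var}
\lim_{\la\to\infty}\Delta_\la^{-1}\sigma_\la^\xi[f]=\sigma_\infty^\xi\,\lan f^2,\cH\ran^{1/2}\qquad\text{for all }f\in\cC(\BBd)\,.
\end{equation}
This is \cite[Theorem 7.1]{CSY}. For the positivity of $\sigma_\infty^\xi$ see \cite[Corollary 7.1]{CSY} and \cite{Reitzner}.

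Throughout this section, $\xi\in\Xi$ and $q\geq q[\xi]$ are fixed. In the first three theorems, $f\in\cC(\BBd)$ satisfies $\lan f^2,\cH\ran\neq0$, the constants $c_1,\ldots,c_4\in(0,\infty)$ depend only on $d$, $\xi$, $q$ and $f$, and
\[
X_\la:=\frac{\lan f,\la^{e[\xi]}\bar\mu_\la^\xi\ran}{\sigma_\la^\xi[f]}\,.
\]
We begin with the concentration inequality.

\begin{theorem}\label{thm:Conc}
For all $\la\geq1$ and $y\geq0$,
\[
\PP(|X_\la|\geq y)\leq2\exp\Big(-\frac14\min\Big\{\frac{y^2}{2^q},\,c_1(\Delta_\la y)^{1/q}\Big\}\Big).
\]
\end{theorem}

The second theorem compares both tails of $X_\la$ with the Gaussian tail.

\begin{theorem}\label{thm:Cramer}
For $\la\geq c_2$ and $0\leq y\leq c_3\Delta_\la^{1/(2q-1)}$,
\[
\Big|\log\frac{\PP(\pm X_\la\geq y)}{1-\Phi(y)}\Big|\leq c_4\,(1+y^3)\,\Delta_\la^{-1/(2q-1)}\,.
\]
\end{theorem}

The moderate deviation principles hold for all scalings $a_\la>0$ with
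\begin{equation}\label{eq:Growth}
a_\la\to\infty\qquad\text{and}\qquad a_\la\,\Delta_\la^{-1/(2q-1)}\to0\,,\qquad\text{as }\la\to\infty\,.
\end{equation}

\begin{theorem}\label{thm:MDP}
Under \eqref{eq:Growth}, the variables $X_\la/a_\la$ satisfy an MDP on $\RR$ with speed $a_\la^2$ and rate function $y^2/2$.
\end{theorem}

\begin{theorem}\label{thm:Measure}
Under \eqref{eq:Growth}, the signed measures $\nu_\la:=\la^{e[\xi]}\bar\mu_\la^\xi/(a_\la\sigma_\infty^\xi\Delta_\la)$ satisfy an MDP on $\cM(\BBd)$ with speed $a_\la^2$ and rate function
\[
I(\nu)=\begin{cases}\frac12\lan\varphi^2,\cH\ran&:\ \nu\text{ has density $\varphi$ with respect to }\cH\\\infty&:\ \text{otherwise}\,.\end{cases}
\]
Their images under the radial projection $x\mapsto x/\|x\|$ satisfy the same MDP on $\cM(\SSd)$.
\end{theorem}

Theorem \ref{thm:Intro} is the case $\xi=\xi_{f_0}$, $f\equiv1$, $q=3$.

\begin{remark}
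Let $w[\xi]:=2$ for $\xi$ of volume type and $w[\xi_{f_j}]:=j$. The choice $q=d+w[\xi]+4$ is admissible and gives Theorems 3.1, 3.2, 3.4 and 3.5 of \cite{GT}. Remark 3.7 of that paper leaves open whether the exponent can be made independent of the dimension. The choice $q=q[\xi]$ shows that it can, for all functionals of volume type and for $\xi_{f_j}$ with fixed $j$. We make no claim that $q[\xi]$ is the smallest possible value.
\end{remark}

\section{Proofs of the main results}\label{sec:Proofs}

\subsection{Preparations}\label{sec:Prep}

Fix $\xi\in\Xi$, $\la\geq1$, an integer $k\geq2$ and a measurable function $f:\BBd\to[-1,1]$. Put
\[
b:=q[\xi]-2\qquad\text{and}\qquad\eps:=(k/\la)^{1/(d+1)}\,.
\]
Let $Z$ be a maximal subset of $\SSd$ whose points have mutual distances larger than $\eps$. Every $u\in\SSd$ is within distance $\eps$ of $Z$. Moreover,
\begin{equation}\label{eq:Net}
|\{v\in Z:\|v-z\|\leq t\eps\}|\leq Ct^{d-1}\,,\qquad z\in Z,\ t\geq1\,.
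\end{equation}
Indeed, $|Z|=1$ if $\eps\geq2$, and otherwise one compares the areas of the disjoint spherical discs of radius $\eps/2$ around these points with that of the disc of radius $2t\eps$ around $z$. Taking $t=2\la^{1/(d+1)}$ gives $|Z|\leq C\Delta_\la^2$.

Partition $\BBd$ into cells $Q_z$, $z\in Z$, by assigning each point to a $\dd$-nearest element of $Z$, with ties broken by a fixed order. Define
\[
Y_z(\cX):=\la^{e[\xi]}\sum_{x\in\cX\cap Q_z}f(x)\,\xi(x,\cX)\,,\qquad\text{so that}\qquad\lan f,\la^{e[\xi]}\mu_\la^\xi\ran=\sum_{z\in Z}Y_z(\eta_\la)\,.
\]
Both the size and the range of dependence of $Y_z$ will be controlled by
\[
R_z(\cX):=\min\big\{m\in\{1,2,\ldots\}:\rho_\cX(u)\leq m\eps+\tfrac14\|u-z\|\text{ for all }u\in\SSd\big\}
\]
and by the windows $W_{z,m}:=\kap(z,33m\eps)$.

\subsection{Cumulant estimates}

The following bound strengthens \cite[Proposition 5.1]{GT}, where the exponent of $k!$ is $d+w[\xi]+4$.

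\begin{proposition}\label{prop:Cum}
Let $\xi\in\Xi$ and let $f:\BBd\to\RR$ be bounded and measurable. For all $\la\geq1$ and $k\geq2$,
\[
\big|\cum_k\big(\lan f,\la^{e[\xi]}\mu_\la^\xi\ran\big)\big|\leq C^k\,\|f\|_\infty^k\,\la^{\frac{d-1}{d+1}}\,(k!)^{q[\xi]}\,.
\]
\end{proposition}

By homogeneity we may work in the setting of Section \ref{sec:Prep}. The first lemma is deterministic and contains all the geometry.

\begin{lemma}\label{lem:Local}
Let $z\in Z$, $m\in\NN$ and let $\cX$ be a configuration with $R_z(\cX)\leq m$.
\begin{itemize}
\item[(i)] We have $|Y_z(\cX)|\leq C\,(km^{d+1}+|\cX\cap W_{z,m}|)^b$.
\item[(ii)] If also $R_z(\cX')\leq m$ and $\cX'\cap W_{z,m}=\cX\cap W_{z,m}$, then $Y_z(\cX')=Y_z(\cX)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $r:=m\eps$, so that $\la r^{d+1}=km^{d+1}$. If $r\geq1/2$, then $W_{z,m}=\BBd$, part (i) follows from \eqref{eq:Crude} and part (ii) is trivial. Let $r<1/2$. Then $\rho_\cX<1$, and so $\frac12\BBd\subset[\cX]$.

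For $u\in\SSd$ and $t\geq0$ we have the implication
\begin{equation}\label{eq:Key}
\|u-z\|\leq2\rho_\cX(u)+t\quad\Longrightarrow\quad K_\cX(u)\subset\kap(z,6r+3t)\,.
\end{equation}
Indeed, together with $\rho_\cX(u)\leq r+\frac14\|u-z\|$, the hypothesis gives $\|u-z\|\leq4r+2t$ and then $\rho_\cX(u)\leq2r+t/2$.

Let $F=[\cX\cap K_\cX(u)]$ be a face with $x:=N(F)\in Q_z$, and choose $v\in Z$ with $\|u-v\|\leq\eps$. Since $\dd(x,u)=\rho_\cX(u)$ and $\dd(x,z)\leq\dd(x,v)\leq\rho_\cX(u)+r$, we can apply \eqref{eq:Key} with $t=r$ to obtain
\begin{equation}\label{eq:Face}
F\subset K_\cX(u)\subset\kap(z,9r)\,.
\end{equation}
A point of $\BBd\setminus[\cX]$ in the cone over $F$ has the form $sp$ with $p\in F$ and $s>1$. As $(p,u)>0$, it lies in $K_\cX(u)$. Hence
\begin{equation}\label{eq:D}
D(x,\cX)\subset\kap(z,9r)\qquad\text{for all }x\in\cX\cap Q_z\,.
\end{equation}

(i) By \eqref{eq:Face}, at most $|\cX\cap W_{z,m}|^{j+1}$ faces $F$ of dimension $j$ satisfy $N(F)\in Q_z$. This settles $\xi=\xi_{f_j}$. The sets in \eqref{eq:D} overlap only in null sets and avoid $\frac12\BBd$. For $\xi$ of volume type, \eqref{eq:VolType} and \eqref{eq:CapVol} therefore give $|Y_z(\cX)|\leq C\la r^{d+1}$.

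(ii) If $K_\cX(u)\subset W_{z,m}$, then $\cX$ and $\cX'$ have the same points nearest to $u$. By \eqref{eq:Face}, each face $F$ of $[\cX]$ with $N(F)\in Q_z$ is thus a face of $[\cX']$, and the converse holds by symmetry. This settles $\xi=\xi_{f_j}$ and shows that $\cone(x,\cX)=\cone(x,\cX')$ for $x\in Q_z$.

Now let $y\in\kap(z,9r)$ and $u\in U(y,\cX)$. By \eqref{eq:U} we have $\|u-z\|\leq\rho_\cX(u)+9r$, so \eqref{eq:Key} with $t=9r$ gives $K_\cX(u)\subset W_{z,m}$. Hence $\rho_{\cX'}(u)=\rho_\cX(u)$ and $u\in U(y,\cX')$. By symmetry, $U(y,\cX)=U(y,\cX')$ for all $y\in\kap(z,9r)$. In particular, $[\cX]$ and $[\cX']$ agree in this cap. In view of \eqref{eq:D}, both the domain and the integrand in \eqref{eq:VolType} are the same for $\cX$ and $\cX'$ whenever $x\in Q_z$.
\end{proof}

\begin{lemma}\label{lem:Tail}
For all $z\in Z$ and $m\in\NN$,
\[
\PP(R_z(\eta_\la)\geq m)\leq C^ke^{-ckm}\qquad\text{and}\qquad\|Y_z(\eta_\la)\|_{2k}\leq Ck^b\,.
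\]
\end{lemma}

\begin{proof}
If $R_z(\eta_\la)>m\geq2$, then $\rho_{\eta_\la}(u)>m\eps+\frac14\|u-z\|$ for some $u\in\SSd$. Since $\rho_{\eta_\la}$ is $1$-Lipschitz, a point $v\in Z$ with $\|u-v\|\leq\eps$ satisfies
\[
\rho_{\eta_\la}(v)>\big(m-\tfrac54\big)\eps+\tfrac14\|v-z\|\geq\tfrac14t_v\eps\,,\qquad t_v:=m+\|v-z\|/\eps\,.
\]
Using \eqref{eq:Void}, $\la\eps^{d+1}=k$, $t_v^{d+1}\geq t_v$ and \eqref{eq:Net}, we find
\[
\PP(R_z(\eta_\la)>m)\leq\sum_{v\in Z}e^{-ckt_v}\leq e^{-ckm}\sum_{v\in Z}e^{-c\|v-z\|/\eps}\leq Ce^{-ckm}\,.
\]
This proves the first claim for $m\geq3$. For $m\leq2$ it holds once $C\geq e^{2c}$.

A Poisson variable $P$ satisfies $\|P\|_p\leq2\EE P+p$ for $p\geq1$, because $\max\{t,0\}^p\leq p^pe^t$ and $\EE e^{P-2\EE P}\leq1$. We apply this with $p=4bk$ to $P_m:=|\eta_\la\cap W_{z,m}|$, whose mean is at most $Ckm^{d+1}$. Splitting according to the value of $R_z(\eta_\la)$, and using Lemma \ref{lem:Local}(i) and H\"older's inequality, we get
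\begin{align*}
\|Y_z(\eta_\la)\|_{2k}&\leq C\sum_{m\geq1}\|km^{d+1}+P_m\|_{4bk}^b\;\PP(R_z(\eta_\la)=m)^{1/(4k)}\\
&\leq Ck^b\sum_{m\geq1}m^{b(d+1)}e^{-cm}\leq Ck^b\,.\qedhere
\end{align*}
\end{proof}

The last lemma says that a joint cumulant changes little if its arguments are modified on an unlikely event.

\begin{lemma}\label{lem:Perturb}
Let $Y_1,\ldots,Y_k,Y_1',\ldots,Y_k'$ have $L^{2k}$-norms at most $M$, and suppose that $Y_i=Y_i'$ for all $i$ outside an event $E$. Then
\[
|\cum(Y_1,\ldots,Y_k)-\cum(Y_1',\ldots,Y_k')|\leq2\,(kM)^k\,\PP(E)^{1/2}\,.
\]
\end{lemma}

\begin{proof}
By H\"older's inequality, $\prod_{i\in L}Y_i$ and $\prod_{i\in L}Y_i'$ have $L^2$-norms at most $M^{|L|}$. So their expectations are bounded by $M^{|L|}$ and differ by at most $2M^{|L|}\PP(E)^{1/2}$. Replacing one block at a time shows that the term of $\pi$ in \eqref{eq:Cum} changes by at most $2\,|\pi|!\,M^k\,\PP(E)^{1/2}$. Finally, $\sum_\pi|\pi|!$ counts the ordered partitions of $\{1,\ldots,k\}$ and is at most $k^k$.
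\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Cum}]
Given $(z_1,\ldots,z_k)\in Z^k$ and $m\in\NN$, form the graph on $\{1,\ldots,k\}$ in which $i$ and $l$ are adjacent if $W_{z_i,m}\cap W_{z_l,m}\neq\emptyset$. The \emph{level} of the tuple is the least $m\geq1$ for which this graph is connected. We claim that a tuple of level $m$ satisfies
\begin{equation}\label{eq:Joint}
\big|\cum\big(Y_{z_1}(\eta_\la),\ldots,Y_{z_k}(\eta_\la)\big)\big|\leq C^k\,k^{(b+1)k}\,e^{-ckm}\,.
\end{equation}
For $m=1$ this follows from Lemmas \ref{lem:Tail} and \ref{lem:Perturb} with $Y_i'=0$. For $m\geq2$ put $W_i:=W_{z_i,m-1}$. The indices split into two non-empty groups such that no window $W_i$ of the first group meets a window of the second. Let $\zeta_1,\ldots,\zeta_k$ be copies of $\eta_\la$, independent of each other and of $\eta_\la$, and set
\[
\eta^{(i)}:=(\eta_\la\cap W_i)\cup(\zeta_i\setminus W_i)\,,\qquad Y_i':=Y_{z_i}(\eta^{(i)})\,.
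\]
Each $\eta^{(i)}$ has the law of $\eta_\la$. The two groups of variables $Y_i'$ are independent, so $\cum(Y_1',\ldots,Y_k')=0$. By Lemma \ref{lem:Local}(ii), $Y_i'=Y_{z_i}(\eta_\la)$ for all $i$, unless one of the $2k$ variables $R_{z_i}(\eta_\la)$, $R_{z_i}(\eta^{(i)})$ is at least $m$. This event has probability at most $2kC^ke^{-ckm}$, and Lemma \ref{lem:Perturb} with $M=Ck^b$ gives \eqref{eq:Joint}.

To count the tuples of level $m$, choose one of the $k^{k-2}$ trees on $\{1,\ldots,k\}$ as a spanning tree, then $z_1$, and then the other points successively along the tree. Adjacent points are at distance at most $66m\eps$, so by \eqref{eq:Net} there are at most $|Z|\,(Ckm^{d-1})^k$ such tuples. Multilinearity and \eqref{eq:Joint} now give
\[
\Big|\cum_k\Big(\sum_{z\in Z}Y_z(\eta_\la)\Big)\Big|\leq C^k\,|Z|\,k^{(b+2)k}\sum_{m\geq1}\big(m^{d-1}e^{-cm}\big)^k\,.
\]
The last sum is at most $(\sum_mm^{d-1}e^{-cm})^k\leq C^k$. Since $|Z|\leq C\Delta_\la^2$, $k^k\leq e^kk!$ and $b+2=q[\xi]$, the proposition follows.
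\end{proof}

\subsection{Proof of the theorems}

We use the standard consequences of a cumulant bound. Parts (i) and (ii) below come from Lemmas 2.4 and 2.3 of \cite{SS} and are stated as in \cite[Lemma 3.9 and Corollary 3.2]{ERS}; see also the survey \cite{DJS}. Part (iii) is \cite[Theorem 1.1]{DE}.

\begin{lemma}\label{lem:SS}
Let $q\geq1$ and $D_\la>0$. Suppose that the random variables $X_\la$ have mean $0$ and variance $1$, and that $|\cum_k(X_\la)|\leq(k!)^qD_\la^{-(k-2)}$ for all $k\geq3$.
\begin{itemize}
\item[(i)] For $y\geq0$ we have $\PP(|X_\la|\geq y)\leq2\exp\big(-\frac14\min\{2^{-q}y^2,(D_\la y)^{1/q}\}\big)$.
\item[(ii)] There are $b_1,b_2,b_3\in(0,\infty)$, depending only on $q$, such that
\[
\Big|\log\frac{\PP(\pm X_\la\geq y)}{1-\Phi(y)}\Big|\leq b_3\,(1+y^3)\,D_\la^{-1/(2q-1)}
\]
whenever $D_\la\geq b_1$ and $0\leq y\leq b_2D_\la^{1/(2q-1)}$.
\item[(iii)] If $a_\la\to\infty$ and $a_\la D_\la^{-1/(2q-1)}\to0$, then $X_\la/a_\la$ satisfies an MDP with speed $a_\la^2$ and rate function $y^2/2$.
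\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:Conc}, \ref{thm:Cramer} and \ref{thm:MDP}]
By \eqref{eq:Var}, the ratio $\sigma_\la^\xi[f]/\Delta_\la$ is bounded away from zero for large $\la$. This extends to all $\la\geq1$. Indeed, the law of $\eta_\la$ has density $e^{-(\la-1)\kappa_d}\la^{|\cX|}\geq e^{-\la\kappa_d}$ with respect to that of $\eta_1$. Hence $\sigma_\la^\xi[f]^2\geq e^{-\la\kappa_d}\sigma_1^\xi[f]^2$, and $\sigma_1^\xi[f]>0$, since otherwise all the variances would vanish.

Proposition \ref{prop:Cum} therefore provides a constant $A\geq1$, depending only on $d$, $\xi$ and $f$, with
\[
|\cum_k(X_\la)|\leq(k!)^qA^k\Delta_\la^{-(k-2)}\leq(k!)^q\,(\Delta_\la/A^3)^{-(k-2)}\,,\qquad k\geq3,\ \la\geq1\,.
\]
It remains to apply Lemma \ref{lem:SS} with $D_\la=\Delta_\la/A^3$.
\end{proof}

The passage to measures is a general large deviation argument, for which \cite{GT} refers to \cite{ERS}. We include the details.

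\begin{proof}[Proof of Theorem \ref{thm:Measure}]
For all $f\in\cC(\BBd)$ and $t>0$,
\begin{equation}\label{eq:Half}
\lim_{\la\to\infty}a_\la^{-2}\log\PP(\lan f,\nu_\la\ran\geq t)=-\frac{t^2}{2\lan f^2,\cH\ran}\,.
\end{equation}
If $\lan f^2,\cH\ran>0$, this follows from Theorem \ref{thm:MDP} and \eqref{eq:Var}. Otherwise the limit is $-\infty$: apply the first case to $f+s$ and to the constant $-s$, both with threshold $t/2$, and let $s\downarrow0$.

Let $G$ be a finite-dimensional subspace of $\cC(\BBd)$. It has a basis consisting of functions $f_1,\ldots,f_n$ that are orthonormal in $L^2(\cH)$ and of functions that vanish on $\SSd$. By \eqref{eq:Half}, the vector $T_\la:=(\lan f_i,\nu_\la\ran)_{i\leq n}$ satisfies $a_\la^{-2}\log\PP((T_\la,u)\geq t)\to-t^2/2$ for every unit vector $u\in\RR^n$. For $0<t'<t$, finitely many half-spaces $\{(\,\cdot\,,u)\geq t'\}$ cover $\{\|\cdot\|\geq t\}$. Hence
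\[
\limsup_{\la\to\infty}a_\la^{-2}\log\PP(\|T_\la\|\geq t)\leq-t^2/2\,,
\]
which is the upper bound of an MDP with rate function $\|\cdot\|^2/2$. It also implies the lower bound at the origin. The open ball of radius $s$ around $tu$ contains
\[
\{(\,\cdot\,,u)\geq t\}\setminus\{\|\cdot\|^2\geq t^2+s^2\}\,,
\]
and the removed set has exponentially smaller probability than the half-space. This gives the lower bound at $tu$. By \eqref{eq:Half}, the integrals of the remaining basis functions are exponentially equivalent to zero. So the restriction of $\nu_\la$ to $G$ satisfies an MDP with rate function
\[
I_G(\ell)=\sup_{f\in G}\big(\ell(f)-\tfrac12\lan f^2,\cH\ran\big)\,.
\]

By the Dawson--G\"artner theorem \cite[Theorem 4.6.9]{DZ}, these finite-dimensional principles imply an MDP with rate function $\sup_GI_G$ on the algebraic dual of $\cC(\BBd)$, equipped with the topology of pointwise convergence. By the Riesz theorem in $L^2(\cH)$, this supremum is finite exactly when $\ell(f)=\lan f\varphi,\cH\ran$ for some $\varphi\in L^2(\cH)$, and it then equals $\frac12\lan\varphi^2,\cH\ran$. All such $\ell$ and all $\nu_\la$ belong to $\cM(\BBd)$, so the MDP restricts to this space, cf.\ \cite[Lemma 4.1.5]{DZ}.

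For the radial projections it suffices to verify \eqref{eq:Half} for $f(x)=h(x/\|x\|)$ with $h\in\cC(\SSd)$, and to repeat the argument with $\cC(\SSd)$ in place of $\cC(\BBd)$. Applying \eqref{eq:Void} on a fixed $\frac12$-net of $\SSd$ gives
\begin{equation}\label{eq:Inner}
\PP\big(\tfrac12\BBd\not\subset\Pi_\la\big)\leq Ce^{-c\la}\,.
\end{equation}
Outside this event, $f$ and the continuous function $\min\{1,2\|x\|\}f(x)$ have the same integral with respect to $\la^{e[\xi]}\mu_\la^\xi$. By \eqref{eq:Crude} and the Cauchy--Schwarz inequality, the expectations of the two integrals differ by $o(1)$. Since $a_\la^2=o(\la)$, relation \eqref{eq:Half} carries over to $f$.
\end{proof}

\begin{remark}
For $\xi$ of volume type, the total mass of $\mu_\la^\xi$ can differ from the quantity $T=V_j(\BBd)-V_j(\Pi_\la)$ or $T=V_d(\BBd\setminus{\rm VF}(\eta_\la))$ that it represents, namely if the origin is not interior to $\Pi_\la$. Theorems \ref{thm:Conc}--\ref{thm:MDP} hold for $T$ itself as well. To see this, take $f\equiv1$ and redefine $Y_z:=\la T/|Z|$ on such configurations. They occur only in the case $r\geq1/2$ of Lemma \ref{lem:Local}, where just the bound $|Y_z|\leq C\la$ is used, so Proposition \ref{prop:Cum} applies to $\la T$. By \eqref{eq:Inner}, the change does not affect \eqref{eq:Var}.
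\end{remark}

\end{document}
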